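\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp boundary regularity for the one-phase problem]{Sharp boundary regularity for the one-phase problem in $C^1$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal modulus of continuity for the normal to the free boundary of the Bernoulli one-phase problem near the fixed boundary, for every $C^1$ domain and every Dini continuous weight. The estimate holds in a neighborhood of the fixed boundary, and both the neighborhood and the constant are independent of the solution. In particular we obtain a necessary and sufficient condition on the moduli of the data for the $C^{1,1/2}$ regularity discovered by Chang-Lara and Savin.
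\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $u\ge0$ solve the Bernoulli one-phase problem with weight $Q>0$ in a domain $\W\subset\R^n$, $n\geq2$, and suppose that $u$ vanishes on a relatively open portion $Z$ of $\p\W$. Near $Z$, the boundary $\bar F$ of the set $\W^+=\{u>0\}$ splits into the \emph{free boundary} $F=\bar F\cap\W$ and the \emph{contact set} $\Lambda=\bar F\cap Z$. The equations are
\begin{equation}\label{eq:main}
\begin{cases}
\Delta u=0 &\text{in }\W^+,\\
u=0 &\text{on }Z,\\
|Du|=Q &\text{on }F,\\
|Du|\ge Q &\text{on }\Lambda.
\end{cases}
\end{equation}
They are the optimality conditions for the Alt--Caffarelli energy \cite{AC}
\[
J(u)=\int_\W |Du|^2+Q^2\chi_{\{u>0\}}\,dx .
\]

Chang-Lara and Savin \cite{CS} proved that $\bar F$ is $C^{1,1/2}$ near each contact point, provided that $Z\in C^{1,\alpha}$ with $\alpha>1/2$ and that $Q$ is Lipschitz. The purpose of this paper is to determine exactly how the regularity of $\bar F$ depends on that of $Z$ and $Q$, all the way down to $Z\in C^1$.

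The question is local, and we work in the following setting. A \emph{modulus} is a bounded, continuous, concave, nondecreasing function on $[0,\infty)$ which vanishes at $0$ and only there. We let
\[
\W=B_1\cap\{x_n>g(x')\},\qquad Z=B_1\cap\{x_n=g(x')\},\qquad \bar F=\p\W^+\cap B_1,
\]
and assume that, for a constant $L\geq1$ and two moduli $\w_Z$, $\w_Q$,
\begin{equation}\label{eq:data}
\begin{gathered}
|Dg|\le L,\qquad |Dg(x')-Dg(y')|\le\w_Z(|x'-y'|),\\
Q\ge1,\qquad |Q(x)-Q(y)|\le\w_Q(|x-y|),\qquad \int_0^1\frac{\w_Q(t)}{t}\,dt<\infty .
\end{gathered}
\end{equation}
The bound $Q\ge1$ is a normalization. No Dini condition is imposed on $\w_Z$. Define
\begin{equation}\label{eq:wstar}
\w^*(r)=\sqrt r\int_r^\infty\frac{\w_Z(t)+\w_Q(t)}{t^{3/2}}\,dt+\int_0^r\frac{\w_Q(t)}{t}\,dt ,
\end{equation}
and notice that $\w^*(r)\to0$ as $r\to0$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
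There exist $r_0,C>0$, depending only on $n$, $L$, $\w_Z$ and $\w_Q$, with the following property. Assume \eqref{eq:data}, let $u$ be a viscosity solution of \eqref{eq:main}, and let $x_0\in\bar F\cap B_{1/2}$ satisfy $\dist(x_0,Z)\le r_0$. Then, in suitable orthonormal coordinates, $\W^+$ coincides in $B_{r_0}(x_0)$ with the region above a $C^1$ graph, and its inner unit normal $\nu$ satisfies
\[
|\nu(x)-\nu(y)|\le C\,\w^*(|x-y|)\qquad\text{for all }x,y\in\bar F\cap B_{r_0}(x_0).
\]
\end{theorem}

No bound on $u$ is assumed, and no nondegeneracy beyond \eqref{eq:main}. Thus the singular points of the free boundary of any viscosity solution stay at a definite distance from $Z$. Evaluating \eqref{eq:wstar} we get the following special cases.

\begin{corollary}\label{cor:main}
In the neighborhood of $Z$ given by Theorem \ref{thm:main}:
\begin{enumerate}
\item[(a)] If $Z\in C^1$ and $Q$ is Dini continuous, then $\bar F\in C^1$.
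\item[(b)] If $Z\in C^{1,\alpha}$ and $Q\in C^{0,\alpha}$ with $\alpha\neq1/2$, then $\bar F\in C^{1,\min(\alpha,1/2)}$. For $\alpha=1/2$ the normal has modulus of continuity $C\sqrt r\,|\log r|$.
\item[(c)] $\bar F\in C^{1,1/2}$ whenever
\begin{equation}\label{eq:crit}
\int_0^1\frac{\w_Z(t)+\w_Q(t)}{t^{3/2}}\,dt<\infty .
\end{equation}
\end{enumerate}
\end{corollary}

The modulus $\w^*$ is optimal for every choice of $\w_Z$ and $\w_Q$, even among minimizers. We state this in the plane, since the examples extend to $\R^n$ as cylinders.

\begin{theorem}\label{thm:sharp}
Let $n=2$, and let $\w_Z$, $\w_Q$ be moduli with $\w_Q$ Dini. There is $c>0$ such that each of the following occurs for some $g,Q$ satisfying \eqref{eq:data} and some solution $u$ of \eqref{eq:main} which minimizes $J$ and has $0\in\Lambda\cap\overline{F}$, where $\overline F$ is the closure of $F$.
\begin{enumerate}
\item[(a)] Given $r\in(0,1/2)$, there is $y\in F$ with $r/2\le|y|\le2r$ and $|\nu(y)-\nu(0)|\ge c\,\w^*(r)$.
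\item[(b)] $Q\equiv1$, and $|\nu(y)-\nu(0)|\ge c\,|y|^{1/2}\int_{|y|}^\infty\w_Z(t)t^{-3/2}dt$ for all $y\in F$.
\item[(c)] $Z$ is flat, and $\liminf_{F\ni y\to0}|y|^{-1/2}|\nu(y)-\nu(0)|\ge c\int_0^\infty\w_Q(t)t^{-3/2}dt$.
\end{enumerate}
\end{theorem}

Hence \eqref{eq:crit} is also necessary for all solutions to have $C^{1,1/2}$ boundaries. In particular the theorem of \cite{CS} is false at the endpoint $Z\in C^{1,1/2}$, even for $Q\equiv1$.

Let us describe the idea of the proof. Suppose that $0\in\Lambda$, $Q(0)=1$, and that $u$ is $\e$-close to $(x_n)_+$. As observed in \cite{CS}, the difference $x_n-u$ behaves to first order like a solution of the Signorini problem
\begin{equation}\label{eq:SP}
\Delta v=0\ \text{ in }B_1^+,\qquad v\ge0,\quad \p_nv\le0,\quad v\,\p_nv=0\ \text{ on }B_1',
\end{equation}
where $B_r^+=B_r\cap\{x_n>0\}$ and $B_r'=B_r\cap\{x_n=0\}$. We make this quantitative, with an error which is linear in the oscillation of the data and superlinear in $\e$. We then use the fact that, for every solution of \eqref{eq:SP},
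\[
G(t)=\frac1{t^{n+1}}\int_{(\p B_t)^+}v^2\qquad\text{is a convex function of }t.
\]
If $G(0^+)=0$ this gives $G(t)\le Ct$, which is growth of order $3/2$. Convexity can be expressed by the values of $G$ at three radii, with no derivatives of $v$, so it passes to $x_n-u$ with a controlled error.

It remains to replace the condition $G(0^+)=0$. In a $C^1$ domain $u$ need not be Lipschitz, and its slope may drift by an arbitrarily large amount across the scales. For this reason we do not iterate from large scales to small ones. We take $y\in F$ whose nearest contact point is $0$, and we treat the convexity inequality as a two-point boundary value problem. The condition at the lower end $t=|y|$ comes from the absence of contact in $B_{|y|}(y)$.

\subsection{Previous results and overview of the paper}

The interior theory goes back to Alt and Caffarelli \cite{AC} for minimizers and to Caffarelli for viscosity solutions, see \cite{CaS}. The linearization approach to flat free boundaries is due to De Silva \cite{DS}. Chang-Lara and Savin \cite{CS} adapted it to contact points. For $Z\in C^{1,\alpha}$ and $Q\in C^{0,\alpha}$ they obtained $\bar F\in C^{1,\beta}$ for all $\beta<\min(\alpha,1/2)$, also for operators with H\"older coefficients, which we do not consider here. They reached the exponent $1/2$, under the hypotheses recalled above, by means of Almgren's frequency. Their neighborhood of regularity comes from a blowup and depends on the solution.

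Later work has described the set where $F$ leaves an analytic fixed boundary: see De Philippis, Spolaor and Velichkov \cite{DSV} in the plane, and Ferreri, Spolaor and Velichkov \cite{FSV} in all dimensions. There are also $C^{1,\alpha}$ results for related models, by Ferreri and Velichkov \cite{FV} and by Bevilacqua and Carducci \cite{BC}. We are not aware of an earlier regularity theorem for $\bar F$ in general $C^1$ domains.

For the Signorini problem, the $C^{1,1/2}$ estimate is due to Athanasopoulos and Caffarelli \cite{AtC}. The closest analogue of our results is the theorem of R\"uland and Shi \cite{RS} on thin obstacle problems for linear operators with H\"older data. It contains the three regimes of Corollary \ref{cor:main}(b), including the logarithmic loss. The convexity of $G$ is an integrated form of Carducci's epiperimetric inequality for negative energies \cite{Car}, which builds on a decomposition of Colombo, Spolaor and Velichkov \cite{CSV}. We include a proof because the exact constant matters for us.

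In Section \ref{sec:prelim} we show that all solutions are flat near contact points below a fixed scale. Section \ref{sec:approx} contains the quantitative linearization. Theorem \ref{thm:main} is proved in Section \ref{sec:opt} and Theorem \ref{thm:sharp} in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

We always extend $u$ by zero across $Z$, so that it is subharmonic.

\begin{definition}\label{def:vis}
A nonnegative $u\in C(B_1)$ which vanishes in $B_1\setminus\W$ is a \emph{viscosity solution} of \eqref{eq:main} if it is harmonic in $\W^+$ and the following holds for all smooth $\varphi$ with $\varphi(x_0)=0$ and $D\varphi(x_0)\ne0$. If $x_0\in\bar F$ and $u\le\varphi_+$ near $x_0$, then $|D\varphi(x_0)|\ge Q(x_0)$. If $x_0\in F$ and $u\ge\varphi_+$ near $x_0$, then $|D\varphi(x_0)|\le Q(x_0)$.
\end{definition}

The solutions of \cite[Section 2]{CS} satisfy this definition. Indeed, $(1\pm s)\varphi\mp K\varphi^2$, with $s$ small and $K$ large, is a strict comparison function near $x_0$. We use the same definition in other balls and after rigid motions. It is invariant under $u\mapsto u(rx)/r$ and under multiplication of $u$ and $Q$ by the same positive constant. In Sections \ref{sec:prelim} and \ref{sec:approx} the constants $c,C$ depend only on $n$.

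We say that $u$ is \emph{$\e$-flat in $B_r(y)$ in the direction $\nu$} if
\[
((x-y)\cdot\nu-\e r)_+\le u(x)\le((x-y)\cdot\nu+\e r)_+\qquad\text{in }B_r(y).
\]
When no direction is mentioned it is $e_n$.

\begin{remark}\label{rem:cap}
Let $u$ be $\e$-flat in $B_1$, let $2\e<s\le1$ and $|p-e_n|\le1/4$. If $|u-p\cdot x|\le\tau$ in $\overline{\W^+}\cap B_s$, then $(p\cdot x-\tau)_+\le u\le(p\cdot x+\tau)_+$ in $B_s$. In fact, the convex set $B_s\cap\{p\cdot x>\tau\}$ does not meet $\bar F$. If it is not empty then it contains points with $x_n>\e$, and so it lies in $\W^+$.
\end{remark}

By a \emph{Signorini solution} in $B_r$ we mean a function $v\in H^1(B_r)$, even in $x_n$, which minimizes the Dirichlet integral among the functions that have its trace and are nonnegative on $B_r'$. It satisfies \eqref{eq:SP} in $B_r^+$, and $|v|$ is subharmonic in $B_r$. By \cite{AtC} (see also \cite[Chapter 9]{PSU}),
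\begin{equation}\label{eq:AC}
r\|Dv\|_{L^\infty(B_{r/2}^+)}+r^{3/2}[Dv]_{C^{0,1/2}(B_{r/2}^+)}\le C\|v\|_{L^\infty(B_r)} .
\end{equation}
On $B_r'$, the symbol $\p_nv$ denotes the limit from above.

\subsection{Barriers}

Throughout the paper $c_0=1/(256n)$.

\begin{lemma}\label{lem:barrier}
Let $u$ be a solution in a neighborhood of $\bar B_1$, with $|Q-1|\le a/4$ for some $a\in(0,1/2]$.
\begin{enumerate}
\item[(i)] If $u\ge(1+a)x_n-c_0a$ in $B_1$, and $\Lambda\cap B_1\subset\{x_n\le s\}$ for some $s\in[-c_0a,1)$, then $u(\tau e_n)>0$ for $s<\tau<1$.
\item[(ii)] If $u\le((1-a)x_n+c_0a)_+$ in $B_1$, then $u=0$ in $B_{c_0a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=8c_0a=a/(32n)$. For (i), notice that $p(\tau)=\tau+n\gamma\tau^2$ is increasing on $[-1,1]$, and set
\[
\varphi=(1+a/2)\big(p(x_n)-p(s)-\gamma|x'|^2\big).
\]
Then $\Delta\varphi>0$ and $\p_n\varphi>1+a/4$ in $B_1$. On $\p B_1$,
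\[
\varphi\le(1+a/2)\big(x_n+(n+1)\gamma x_n^2-\gamma/2\big)\le((1+a)x_n-c_0a)_+\le u .
\]
Suppose that $\varphi-u$ has a positive maximum $T$ over $\bar B_1$, at a point $x$. Then $x\in B_1$, and $x$ belongs neither to $\W^+$ nor to the interior of $\{u=0\}$. So $x\in\bar F$. Since $\varphi(x)>0$ we have $x_n>s$, hence $x\in F$. The test function $\varphi-T$ now contradicts Definition \ref{def:vis}. Thus $u\ge\varphi$, which gives (i).

For (ii) we take $\varphi=(1-a/2)(x_n-n\gamma x_n^2+\gamma|x'|^2-\gamma/2)$, for which $\Delta\varphi<0$ and $0<|D\varphi|<1-a/4$. On $\p B_1\cap\overline{\W^+\cap B_1}$ we have $x_n\ge-\gamma/4$, and therefore
\[
\varphi=(1-a/2)\big(x_n-(n+1)\gamma x_n^2+\gamma/2\big)\ge(1-a)x_n+\gamma/8\ge u .
\]
A positive maximum $T$ of $u-\varphi$ over $\overline{\W^+\cap B_1}$ would be attained on $\bar F\cap B_1$, and $\varphi+T$ would contradict Definition \ref{def:vis}. Hence $u\le\varphi_+$, and $\varphi<0$ in $B_{c_0a}$.
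\end{proof}

\subsection{Growth estimates and flatness of $u$}

\begin{lemma}\label{lem:growth}
Let $u$ be a solution with $Q\le2$. If $B_{4\rho}(x)\subset\W$, then
\begin{equation}\label{eq:lip}
\|Du\|_{L^\infty(B_\rho(x))}\le C\big(1+u(x)/\rho\big).
\end{equation}
If $u$ is a solution in $B_{10R}$, where $\W=\{x_n>g(x')\}$ with $g(0)=0$ and $|Dg|\le1/2$, then
\begin{equation}\label{eq:carleson}
\sup_{B_{2R}}u\le C\big(u(Re_n)+R\big).
\end{equation}
\end{lemma}

\begin{proof}
If $u>0$ in $B_{2\rho}(x)$, then \eqref{eq:lip} follows from the Harnack inequality. Otherwise let $z\in B_\rho(x)\cap\W^+$. The largest ball $B_d(z)\subset\W^+$ has $d<3\rho$, so it touches $F$. By the Harnack inequality, $u$ lies above the radial harmonic function in $B_d(z)\setminus B_{d/2}(z)$ with values $0$ and $cu(z)$ on the two spheres. Testing with it at the touching point gives $u(z)\le Cd$, and so $|Du(z)|\le C$.

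Next we apply \eqref{eq:lip} along a Harnack chain from $Re_n$ to $x\in\W\cap B_{3R}$. We get
\[
u(x)\le C\big(u(Re_n)+R\big)\big(R/\dist(x,Z)\big)^{m}
\]
with $m=m(n)$. The local maximum principle for subharmonic functions bounds $\sup_{B_{2R}}u$ by a multiple of the $L^q$ average of $u$ on $B_{3R}$, for any $q>0$. The choice $q=1/(2m)$ yields \eqref{eq:carleson}.
\end{proof}

\begin{proposition}\label{prop:flat}
Given $\eta>0$ there is $\delta=\delta(n,\eta)>0$ with the following property. Let $u$ be a solution in $B_{1/\delta}$, where $\W=\{x_n>g(x')\}$, $|Dg|\le\delta$ and $|Q-1|\le\delta$. If $0\in\Lambda$, then for some $a\ge1$
\[
a(x_n-\eta)_+\le u\le a(x_n+\eta)_+\qquad\text{in }B_1 .
\]
\end{proposition}

\begin{proof}
Let $u_k$ be such solutions with $\delta_k\to0$, and let $a_k=\sup_{B_1}u_k$. Since $u_k=0$ in $B_R\cap\{x_n\le-\delta_kR\}$, it suffices to find a subsequence along which $u_k/a_k\to(x_n)_+$ uniformly in $B_1$ and $a_k\to a_\infty\in[1,\infty]$.

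Fix $R\geq1$. For large $k$ we have $\sup_{B_R}u_k\ge c_0R/4$. Otherwise Lemma \ref{lem:barrier}(ii), with $a=1/2$, would contradict $0\in\Lambda_k$. Together with \eqref{eq:carleson} this gives $\sup_{B_{2R}}u_k\le C\sup_{B_R}u_k$. So the subharmonic functions $u_k/a_k$ are locally uniformly bounded, and comparison with a harmonic function in a half ball gives $u_k/a_k\le C_R(x_n+2\delta_kR)_+$ in $B_R$. By \eqref{eq:lip} they are equicontinuous on compact subsets of $\{x_n>0\}$. Along a subsequence, $a_k\to a_\infty\in(0,\infty]$ and $u_k/a_k\to U$ locally uniformly in $\R^n$. The limit is subharmonic, vanishes in $\{x_n\le0\}$, and $\sup_{B_1}U=1$. If $a_\infty<\infty$ we write $V=a_\infty U=\lim u_k$.

We claim that $U=(x_n)_+$ if there are $b\in(0,1/2]$ and arbitrarily large $R$ such that
\begin{equation}\label{eq:big}
u_k\ge(1+b)x_n-c_0bR\quad\text{in }B_{2R},\text{ for all large }k.
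\end{equation}
Indeed, Lemma \ref{lem:barrier}(i) in the balls $B_R((x',0))$, $|x'|<R$, shows that $u_k$ is positive, hence harmonic, in $\{|x'|<R,\ 3\delta_kR<x_n<R\}$. Then $U$ is a nonnegative harmonic function in the half space with zero boundary values, and the claim follows.

\emph{Case 1: $a_\infty=\infty$, or $V(Re_n)/R$ is unbounded as $R\to\infty$.} In the first event $u_k(Re_n)\to\infty$ for each $R\geq1$, by \eqref{eq:carleson}. So in both events there are arbitrarily large $R$ for which $\lim_ku_k(Re_n)/R$ is as large as we wish. Applying \eqref{eq:lip} along chains of boundedly many balls, we get $u_k\ge3R$ in $B_{2R}\cap\{x_n\ge c_0R/3\}$. This implies \eqref{eq:big} with $b=1/2$. Thus $U=(x_n)_+$. The second event is then impossible, so $a_\infty=\infty$.

\emph{Case 2: $a_\infty<\infty$ and $V(Re_n)/R$ is bounded.} By \eqref{eq:carleson}, $V$ grows at most linearly. Let $V_R\geq V$ be the harmonic replacement of $V$ in $B_R^+$. As $R\to\infty$ these functions increase to $\alpha x_n$ for some $\alpha\ge0$. Hence $V\le\alpha(x_n)_+$ and, by Poisson's formula,
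\[
\int_{(\p B_R)^+}Vx_n\Big/\int_{(\p B_R)^+}x_n^2=\p_nV_R(0)\to\alpha .
\]
By \eqref{eq:lip}, $V$ is globally Lipschitz. It follows that $V(Rx)/R\to\alpha(x_n)_+$ locally uniformly. If $\alpha>1$, then \eqref{eq:big} holds for a small $b$, so $U=(x_n)_+$ and $a_\infty=\alpha$.

If $\alpha\le1$ we claim that $V=(x_n)_+$, which finishes the proof. Otherwise the Hopf lemma for the nonnegative superharmonic function $x_n-V$ gives $V\le(1-2b)x_n$ in $B_1^+$ for some $b\in(0,1/2]$. Then $u_k\le((1-b)x_n+c_0b)_+$ in $B_1$ for large $k$, and Lemma \ref{lem:barrier}(ii) contradicts $0\in\Lambda_k$.
\end{proof}

\section{Quantitative linearization}\label{sec:approx}

In this section we compare a flat solution with an exact solution of the linearized problem. We use only the maximum principle and \eqref{eq:AC}, so the smoothness of $Z$ plays no role.

\begin{lemma}\label{lem:approx}
There is $\e_1=\e_1(n)>0$ such that the following holds. Let $u$ be a solution which is $\e$-flat in $B_1$, with $\e\le\e_1$ and $|Q-1|\le\delta$. Assume that in $B_1$ either
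\begin{enumerate}
\item[(a)] $\bar F\subset\{x_n\ge-\delta\}$ and $\Lambda\subset\{x_n\le\delta\}$, or
\item[(b)] $\Lambda=\emptyset$.
\end{enumerate}
Then there is a function $v$ in $B_{3/4}$, which is a Signorini solution in case {\rm(a)} and is harmonic and even in $x_n$ in case {\rm(b)}, such that $|v|\le\e$ and
\[
|x_n-u-v|\le C(\delta+\e^{6/5})\qquad\text{in }\overline{\W^+}\cap\bar B_{1/2}.
\]
\end{lemma}

\begin{proof}
If $\delta\geq\e$ we take $v=0$, so assume $\delta<\e$. Set $\kappa=\delta+\e^{6/5}$, $\rho=\e^{1/5}$ and $R=3/4$. We translate $u$, $\W$ and $Q$ by $2\e e_n$, keeping the same names, and let
\[
w=x_n-2\e-u .
\]
Now in $\bar B_R$ we have $\{x_n>3\e\}\subset\W^+\subset\{x_n>\e\}$. Moreover $w\le\e$ everywhere and $|w|\le\e$ in $\overline{\W^+}$. In case (a), $w\ge-\delta$ on $\bar F$ and $w\le\delta$ on $\Lambda$.

Let $0\le\chi(x_n)\le1$ be smooth, with $\chi=0$ for $x_n\le\rho/2$ and $\chi=1$ for $x_n\ge\rho$. Let $v$ be the Signorini solution in $B_R$ in case (a), or the harmonic function in case (b), whose boundary data are the even extension of $\chi w$. Then $|v|\le\e$, and $v$ is continuous up to $\p B_R\cap\{x_n>0\}$. By \eqref{eq:AC} in balls of radius $\rho$, at the points of the strip $\Sigma=\bar B_{R-\rho}\cap\{0<x_n\le3\e\}$ we have
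\begin{equation}\label{eq:vest}
\begin{gathered}
|Dv|\le C\e/\rho=C\e^{4/5},\qquad |v(x)-v(x',0)|\le C\e^{9/5},\\
|\p_nv(x)-\p_nv(x',0)|\le C(\e/\rho)^{3/2}=C\e^{6/5}.
\end{gathered}
\end{equation}

We need a barrier for the corner $\mathcal N=\{R-\rho\le|x|\le R,\ 0\le x_n\le\rho\}$. Let $S'=\p B_{R+\rho}\cap\{x_n=0\}$ and
\[
h_0(x)=\int_{S'}\frac{(R+\rho)^2-|x|^2}{|x-z|^n}\,d\mathcal H^{n-2}(z).
\]
In $B_{R+\rho}$ this function is positive, harmonic, even in $x_n$, and at most $C/\dist(x,S')$. In $\mathcal N$ it is at least $c/\rho$. Hence $|D^jh_0|\le C\rho^{-1-j}$ in $B_R$ for $j\le2$, and by evenness $|\p_nh_0|\le C\e\rho^{-3}$ in $\Sigma$. Define
\[
h=C_1\e\rho\,h_0+K\kappa\,(2-x_n),
\]
where $C_1$ is fixed so that $h\ge2\e$ in $\mathcal N$. The constant $K$ will be large depending on $n$, and then $\e_1$ will be small depending on $K$. We have $h\ge K\kappa$ and, with $C$ independent of $K$,
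\begin{equation}\label{eq:hest}
|\p_nh+K\kappa|\le C\e^{8/5},\qquad|D_{x'}h|\le C\e^{4/5}\qquad\text{in }\Sigma .
\end{equation}

Let $\mathcal D=B_R^+\setminus\mathcal N$. We show that $|w-v|\le h$ in $\overline{\W^+}\cap\bar{\mathcal D}$.

Suppose first that $T=\max_{\bar{\mathcal D}}(w-v-h)>0$. The maximum is not attained on $\p\mathcal D$, because $w=v$ on $\p B_R\cap\{x_n\ge\rho\}$, $h\ge2\e$ in $\mathcal N$, and $w=-2\e$ on $\{x_n=0\}$. Since $w-v-h$ is harmonic in $\mathcal D\cap\W^+$, the maximum is attained at some $x\in\mathcal D$ with $u(x)=0$. In particular $x\in\Sigma$. The smooth function $\varphi=x_n-2\e-v-h-T$ lies below $u$ and vanishes at $x$. From $\p_nv(x',0)\le0$, \eqref{eq:vest} and \eqref{eq:hest},
\[
\p_n\varphi(x)\ge1+K\kappa-C\e^{6/5}>1+\delta .
\]
So $x$ is neither interior to $\{u=0\}$ nor in $F$. Thus we are in case (a) and $x\in\Lambda$. But then $w(x)\le\delta$ and $v(x)\ge-C\e^{9/5}$, which gives $T\le\delta+C\e^{9/5}-K\kappa<0$, a contradiction.

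Suppose next that $T=\max(v-w-h)>0$, where the maximum is over $\overline{\W^+}\cap\bar{\mathcal D}$. As before, it is attained at some $x\in\bar F\cap\mathcal D\subset\Sigma$. The function $\varphi=x_n-2\e-v+h+T$ vanishes at $x$, and $u\le\varphi_+$ near $x$. In case (a) we have $v(x)>w(x)+h(x)\ge K\kappa-\delta$, and so $v(x',0)>0$. Therefore $\p_nv(x',0)=0$ in both cases. It follows that
\[
1/2\le\p_n\varphi(x)\le1-K\kappa+C\e^{6/5},\qquad|D_{x'}\varphi(x)|^2\le C\e^{8/5}.
\]
Hence $0<|D\varphi(x)|<1-\delta$, which contradicts Definition \ref{def:vis}.

Finally, $h\le C\kappa$ and $|Dv|\le C\e$ in $B_{5/8}$. Undoing the translation of $u$ thus adds an error of at most $C\e^2$.
\end{proof}

\subsection{Interior regularity of flat free boundaries}

Case (b) gives the classical regularity of flat free boundaries \cite{AC,DS} in the form that we need.

\begin{lemma}\label{lem:interior}
Let $u$ be a solution which is $\e$-flat in $B_1$, with $0\in F$ and $\Lambda\cap B_1=\emptyset$. Assume $|Q(x)-1|\le\delta(|x|)$ for a Dini modulus $\delta$, and set
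\[
e(t)=\sqrt t\left(\e+\int_t^\infty\frac{\delta(s)}{s^{3/2}}\,ds\right)+\int_0^t\frac{\delta(s)}s\,ds .
\]
If $e(1)\le c$, then there is a unit vector $\nu$, with $|\nu-e_n|\le Ce(1)$, such that $u$ is $Ce(t)$-flat in $B_t$ in the direction $\nu$ for all $t\le1$.
\end{lemma}

\begin{proof}
Let $v$ be given by Lemma \ref{lem:approx}(b), and $\kappa=\delta(1)+\e^{6/5}$. Then $|v(0)|\le C\kappa$, $\p_nv(0)=0$ and $|Dv(0)|\le C\e$. The vector $e_n-Dv(0)$ is within $C\e^2$ of a unit vector $\nu_1$. For $\mu\le1/2$, Taylor's formula gives $|u-\nu_1\cdot x|\le C(\kappa+\e\mu^2)$ in $\overline{\W^+}\cap B_\mu$. Fix $\mu$ small, and then take $\e$ small. By Remark \ref{rem:cap}, $u$ is $(\mu^{1/2}\e+C\delta(1))$-flat in $B_\mu$ in the direction $\nu_1$.

Iterating, we find that $u$ is $b_k$-flat in $B_{\mu^k}$ in a direction $\nu_k$, where
\[
b_0=\e,\qquad b_{k+1}=\mu^{1/2}b_k+C\delta(\mu^k),\qquad|\nu_{k+1}-\nu_k|\le Cb_k .
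\]
The iteration can be continued because $b_k\le Ce(1)$ stays small. Solving the recursion we get $b_k\le Ce(\mu^k)$ and
\[
\sum_{j\ge k}b_j\le Cb_k+C\sum_{j\ge k}\delta(\mu^j)\le Ce(\mu^k).
\]
Since $e(\mu^k)\le Ce(t)$ for $\mu^{k+1}<t\le\mu^k$, the lemma holds with $\nu=\lim\nu_k$.
\end{proof}

\section{Optimal regularity}\label{sec:opt}

We return to the setting \eqref{eq:data}. A constant is \emph{universal} if it depends only on $n$, $L$, $\w_Z$ and $\w_Q$. Let $\w=\w_Z+\w_Q$ and
\[
E(r)=\sqrt r\int_r^\infty\frac{\w(t)}{t^{3/2}}\,dt=\int_1^\infty\frac{\w(rs)}{s^{3/2}}\,ds .
\]
The functions $E\le\w^*$ are nondecreasing and concave, $E\ge2\w$, and $E(r)/\sqrt r$ is nonincreasing. For $z\in\Lambda$ let $\nu(z)$ be the inner unit normal to $\W$. The heart of the proof is the following estimate.

\begin{proposition}\label{prop:key}
There are universal $r_1,C$ with the following property. If $y\in F$, $z\in\Lambda\cap B_{3/4}$ and $r=|y-z|=\dist(y,\Lambda)\le r_1$, then $u/Q(z)$ is $CE(r)$-flat in $B_{2r}(z)$ in the direction $\nu(z)$.
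\end{proposition}

First we establish the convexity property mentioned in the introduction.

\subsection{A convexity formula}

\begin{lemma}\label{lem:convex}
If $v$ is a Signorini solution in $B_R$, then $G(t)=t^{-n-1}\int_{(\p B_t)^+}v^2$ is convex on $(0,R)$.
\end{lemma}

\begin{proof}
Let $S=(\p B_1)^+$ and consider the Weiss energy
\[
\mathcal W(\zeta)=\int_{B_1^+}|D\zeta|^2-\frac32\int_S\zeta^2,\qquad W(t)=\mathcal W\big(t^{-3/2}v(t\,\cdot)\big).
\]
Since $v\,\p_nv=0$ on $B_R'$, an integration by parts gives $tG'-G=2tW$. Hence $tG''=2(tW)'$, and by scaling it is enough to show that $W'(1)+W(1)\ge0$ when $R>1$.

Let $z$ be the $3/2$-homogeneous extension of $v|_S$, and let $\psi=x\cdot Dv-\frac32v$. We have the standard identities (see \cite{GP,CSV})
\[
W'(1)=(n+1)\big(\mathcal W(z)-\mathcal W(v)\big)+\int_S\psi^2,\qquad W'(1)=2\int_S\psi^2 .
\]
The first is a direct differentiation. The second uses Rellich's identity, whose boundary term $(x\cdot Dv)\,\p_nv$ vanishes on $B_1'$. Together they give $W'(1)=2(n+1)(\mathcal W(z)-\mathcal W(v))$. So we must prove that
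\begin{equation}\label{eq:epi}
\mathcal W(v)\le\frac{2n+2}{2n+1}\,\mathcal W(z),
\end{equation}
which is the epiperimetric inequality for negative energies of \cite{Car}.

For $f,\phi\in H^1(S)$ let
\[
A(f,\phi)=\int_S\nabla_\theta f\cdot\nabla_\theta\phi-\lambda f\phi,\qquad\lambda=\tfrac32\left(n-\tfrac12\right),\qquad A(f)=A(f,f).
\]
In polar coordinates, the bilinear form associated with $\mathcal W$ satisfies
\begin{equation}\label{eq:polar}
\mathcal W\big(|x|^{3/2}f,|x|^b\phi\big)=\frac{A(f,\phi)}{n+b-1/2}\qquad(b>0).
\end{equation}
With $m=\int_S\theta_n^2$ we have $A(\theta_n)=-\frac{2n+1}4m$ and $\mathcal W(x_n)=-m/2$. Write $v|_S=f+\beta\theta_n$ with $A(f,\theta_n)=0$. Notice that $f\ge0$ on $\p S$.

We claim that $A(f)\ge0$. For a unit vector $e\perp e_n$ let $h_e=\re(x\cdot e+ix_n)^{3/2}$, which solves \eqref{eq:SP}. Then $A(h_e,\phi)=-\int_{\p S}\phi\,\p_nh_e$, so that
\[
A(h_e)=A(h_e,\theta_n)=0,\qquad A(h_e,f)\ge0 .
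\]
The vector $\int_Sh_e\,\theta'$ is a positive multiple of $e$, since $\int_0^\pi\cos(3s/2)\cos s\,ds>0$. We can therefore choose $k\ge0$, $e$, and then $l\in\R$, so that $\phi=f-kh_e-l\theta_n$ is orthogonal in $L^2(S)$ to $\theta_1,\dots,\theta_{n-1}$ and to $1$. The next Neumann eigenvalue of $S$ is $2n>\lambda$. Thus
\[
0\le A(\phi)=A(f)-2kA(h_e,f)+l^2A(\theta_n)\le A(f).
\]

Now $\zeta=|x|^{3/2}f+\beta x_n$ is a competitor for $v$ in $B_1^+$. By \eqref{eq:polar} and the claim,
\[
\mathcal W(v)\le\mathcal W(\zeta)=\frac{A(f)}{n+1}-\frac{\beta^2m}2\le\frac{2A(f)}{2n+1}-\frac{\beta^2m}2=\frac{2n+2}{2n+1}\,\mathcal W(z).\qedhere
\]
\end{proof}

\subsection{Decay of the flatness}

Let $y,z,r$ be as in Proposition \ref{prop:key}. After a rigid motion and a division by $Q(z)$, we may assume that $z=0$, $\nu(0)=e_n$ and $Q(0)=1$. For $t\le1/4$ we then have
\begin{equation}\label{eq:norm}
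|Q-1|\le\w(t),\qquad Z\subset\{|x_n|\le t\w(t)\},\qquad\W\subset\{x_n>-t\w(t)\}\qquad\text{in }B_t .
\end{equation}
In small balls $Z$ is a graph with small Lipschitz constant in the new coordinates. So Proposition \ref{prop:flat} gives, for each $\eta>0$, a radius $T(\eta)\le1/4$, depending only on $\eta$ and universal quantities, such that for $t\le T(\eta)$
\begin{equation}\label{eq:flat}
a(t)(x_n-\eta t)_+\le u\le a(t)(x_n+\eta t)_+\quad\text{in }B_t,\qquad a(t)\ge1 .
\end{equation}
We assume $2r\le T(1/8)$, so that $|y_n|\le r/4$. The constants in the next three lemmas depend only on $n$.

The first lemma says that the slope of $u$ cannot be much larger than $1$ at scales below $r$.

\begin{lemma}\label{lem:free}
Let $0<s\le r$ and $0<a\le1/2$. If $u\ge(1+a)x_n-c_0as/4$ in $B_s$, then $a\le C\w(r)$.
\end{lemma}

\begin{proof}
We may assume $a\ge4\w(r)$. Let $p=\frac s{2r}(y',0)$. The ball $\bar B_{s/4}(p)$ lies in $B_s$ and in $B_{s/2}(\frac s{2r}y)\subset B_r(y)$, so it does not meet $\Lambda$. Lemma \ref{lem:barrier}(i), rescaled to this ball, shows that $u>0$ at $p-(c_0as/8)e_n$. This point is then in $\W$, and \eqref{eq:norm} gives $c_0a/8\le\w(s)$.
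\end{proof}

Let $\e(t)$ be the least $\e\geq0$ such that $u$ is $\e$-flat in $B_t$, and define
\begin{gather*}
\kappa(t)=\w(t)+\e(t)^{6/5},\qquad N(t)=\left(\frac1{t^{n+1}}\int_{(\p B_t)^+}(x_n-u)^2\right)^{1/2},\\
\Gamma(t)=2N(t/4)^2-N(t/2)^2 .
\end{gather*}
Clearly $\e(t/2)\le2\e(t)$ and $N(t)\le C\e(t)$. The quantity $\Gamma$ measures the failure of $N$ to decay like $\sqrt t$. From now on we take $\e_1$ smaller if necessary.

\begin{lemma}\label{lem:three}
If $t\le1/4$ and $\e(t)\le\e_1$, then
\begin{align}
\e(t/4)&\le C\big(N(t/2)+\kappa(t)\big),\label{eq:sup}\\
\Gamma(t)&\le\Gamma(t/2)+C\e(t)\kappa(t).\label{eq:conv}
\end{align}
If $\e(r)\le\e_1$ and $2\e(r)<\sigma\le1/8$, then
\begin{equation}\label{eq:end}
\Gamma(r)\le C\sigma\,\e(r)^2+C\sigma^{-2}\kappa(r)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\e=\e(t)$, $\kappa=\kappa(t)$, and rescale $B_t$ to $B_1$. By \eqref{eq:norm} we can apply Lemma \ref{lem:approx}(a) with $\delta=\w(t)$. Let $v$ be the resulting Signorini solution and $G$ the function of Lemma \ref{lem:convex}. For $1/8\le s\le1/2$, the part of $(\p B_s)^+$ outside $\overline{\W^+}$ lies in $\{0<x_n\le\e\}$. It has measure at most $C\e$, and $|x_n-u-v|\le2\e$ on it. Therefore
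\begin{equation}\label{eq:NG}
|N(s)-G(s)^{1/2}|\le C\kappa+C\e^{3/2}\le C\kappa,\qquad|N(s)^2-G(s)|\le C\e\kappa .
\end{equation}
Since $|v|$ is subharmonic, $|v|\le CG(1/2)^{1/2}$ in $B_{1/4}$. With Remark \ref{rem:cap} this gives \eqref{eq:sup}. By convexity $3G(1/4)\le G(1/2)+2G(1/8)$, which gives \eqref{eq:conv}.

Now let $t=r$. Since $0\in\bar F$ we have $0\le v(0)\le C\kappa$. Let $b=-\p_nv(0)$, so that $0\le b\le C\e\le1/4$. By \eqref{eq:AC},
\[
\big|v(x)-v(0)-D_{x'}v(0)\cdot x'+b|x_n|\big|\le C\e\sigma^{3/2}\qquad\text{in }B_\sigma .
\]
As $v\ge0$ on $B_\sigma'$, it follows that $\sigma|D_{x'}v(0)|\le C(\kappa+\e\sigma^{3/2})$. Also $x_n\ge-\kappa$ in $\overline{\W^+}\cap B_1$, by \eqref{eq:norm}. Thus, with $\tau=C(\kappa+\e\sigma^{3/2})$,
\[
\big|v+b|x_n|\big|\le\tau\quad\text{in }B_\sigma,\qquad|u-(1+b)x_n|\le\tau\quad\text{in }\overline{\W^+}\cap B_\sigma .
\]
By Remark \ref{rem:cap}, $u\ge(1+b)x_n-\tau$ in $B_\sigma$. Either $c_0b\sigma/4\le\tau$, or Lemma \ref{lem:free} applies and gives $b\le C\w(r)\le C\kappa$. In both cases $b\sigma\le C\tau$. Hence $|v|\le C\tau$ in $B_\sigma$, and
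\[
G(\sigma)\le C\tau^2/\sigma^2\le C\sigma\e^2+C\sigma^{-2}\kappa^2 .
\]
In the expression of $1/4$ as a convex combination of $\sigma$ and $1/2$, the weight of $1/2$ is at most one half. So $2G(1/4)-G(1/2)\le2G(\sigma)$. We obtain \eqref{eq:end} from \eqref{eq:NG} and $\e\kappa\le\sigma\e^2+\kappa^2/\sigma$.
\end{proof}

Next we sum these inequalities over a range of scales which ends at $r$.

\begin{lemma}\label{lem:sum}
There are $\bar\e\in(0,\e_1)$ and $C_*\geq1$, depending only on $n$, with the following property. Let $R=2^Kr\le1/4$ with $K\ge2$ an integer, let $t_j=2^{-j}R$, and assume that $\e(t_j)\le\bar\e$ for $0\le j\le K$. Then
\[
M:=\max_{0\le j\le K}\frac{\e(t_j)}{\sqrt{t_j}}\le C_*\left(\frac{\e(R)}{\sqrt R}+I\right),\qquad\text{where }I:=\sum_{j=0}^K\frac{\w(t_j)}{\sqrt{t_j}} .
\]
\end{lemma}

\begin{proof}
Let $\sigma\le1/8$ and $\bar\e<\min(\e_1,\sigma/2)$, both to be chosen, and assume $M>0$. We have $\e(t_j)\le\min(\bar\e,M\sqrt{t_j})$. Splitting the sum at $t_j=(\bar\e/M)^2$ into two geometric series, we find that $\sum_j\e(t_j)^{11/5}/t_j\le C\bar\e^{1/5}M^2$. Consequently
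\begin{equation}\label{eq:errors}
Y:=\sum_{j=0}^K\frac{\e(t_j)\kappa(t_j)}{t_j}\le MI+C\bar\e^{1/5}M^2,\qquad\frac{\kappa(t_j)}{\sqrt{t_j}}\le I+\bar\e^{1/5}M .
\end{equation}
By \eqref{eq:conv}, $\Gamma(t_j)\le\Gamma(r)+C\sum_{i=j}^{K}\e(t_i)\kappa(t_i)$. Since $\sum_{j\le i}1/t_j\le2/t_i$, we get
\[
\sum_{j=0}^K\frac{\Gamma(t_j)_+}{t_j}\le\frac{2\Gamma(r)_+}r+CY .
\]
On the other hand,
\[
\frac{N(t_{j+2})^2}{t_{j+2}}-\frac{N(t_{j+1})^2}{t_{j+1}}=\frac{2\Gamma(t_j)}{t_j},
\]
and $N(t_1)\le C\e(R)$. Hence
\[
\max_{1\le j\le K}\frac{N(t_j)^2}{t_j}\le C\left(\frac{\e(R)^2}R+\frac{\Gamma(r)_+}r+Y\right).
\]
We bound $\e(t_j)$ by \eqref{eq:sup} for $j\ge2$, and by $2\e(R)$ for $j=0,1$. Using \eqref{eq:end} and \eqref{eq:errors}, we arrive at
\[
M^2\le C\frac{\e(R)^2}R+C\big(\sigma+\sigma^{-2}\bar\e^{1/5}\big)M^2+C\sigma^{-2}I^2+CMI .
\]
It remains to choose first $\sigma$ and then $\bar\e$ so that the coefficient of $M^2$ on the right is at most $1/2$.
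\end{proof}

The hypothesis $\e(t_j)\le\bar\e$ may fail well below the unit scale, because the slope $a(t)$ can be large. We will see that in this case the term $\e(R)/\sqrt R$ can be absorbed.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix an integer $\ell$ with $2^{\ell/2}\ge16C_*$, and let $\eta=2^{-\ell-5}c_0\bar\e$. Fix a universal $T\le\min(T(\eta),T(1/8))$ such that $C\w(T)<\bar\e/4$, with $C$ as in Lemma \ref{lem:free}. Set $r_1=2^{-\ell}T$.

For $t\le T$, \eqref{eq:flat} gives $\e(t)\le\eta+2(a(t)-1)$. So $\e(t)>\bar\e$ forces $a(t)\ge1+\bar\e/4$, and thus
\begin{equation}\label{eq:steep}
\e(t)>\bar\e\qquad\Rightarrow\qquad u\ge(1+\bar\e/4)x_n-2\eta t\quad\text{in }B_t .
\end{equation}
If $r\le t\le2^\ell r$, then $2\eta t\le c_0\bar\e r/16$, and the conclusion of \eqref{eq:steep} is excluded by Lemma \ref{lem:free}. Hence $\e(t)\le\bar\e$ for these $t$.

Let $K\ge\ell$ be the largest integer such that $R=2^Kr\le T$ and $\e(2^ir)\le\bar\e$ for all $0\le i\le K$. We apply Lemma \ref{lem:sum}. If $2R>T$, we get $M\le C(1+I)$ with $C$ universal. Otherwise $\e(2R)>\bar\e$. Evaluating \eqref{eq:steep}, with $t=2R$, at the point $t_\ell e_n$, we find
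\[
\e(t_\ell)\ge\bar\e/4-2^{\ell+2}\eta\ge\bar\e/8 .
\]
Then $M\ge2^{\ell/2}\bar\e/(8\sqrt R)\ge2C_*\e(R)/\sqrt R$, and Lemma \ref{lem:sum} gives $M\le2C_*I$.

Finally, $I\le C\int_r^\infty\w(t)t^{-3/2}dt$ and $E(r)\geq E(1)\sqrt r$. In both cases we conclude that $\e(2r)\le M\sqrt{2r}\le CE(r)$.
\end{proof}

\subsection{Regularity of $\bar F$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All constants below are universal. Assume first that $x_0\in\Lambda\cap B_{5/8}$. We claim that there is $r_2>0$ such that each $y\in\bar F\cap B_{r_2}(x_0)$ has a unit vector $\nu(y)$ for which, for all $t\le r_2$,
\begin{equation}\label{eq:point}
\{(x-y)\cdot\nu(y)>Ct\w^*(t)\}\subset\W^+\subset\{(x-y)\cdot\nu(y)>-Ct\w^*(t)\}\quad\text{in }B_t(y).
\end{equation}

Let $y\in\Lambda\cap B_{11/16}$ and let $t$ be small. The second inclusion holds because $\W^+\subset\W$. Given $x\in F\cap B_t(y)$, let $z$ be a contact point nearest to $x$. Then $|x-z|\le t$, and Proposition \ref{prop:key} gives $|(x-z)\cdot\nu(z)|\le CtE(t)$. Since $y,z\in Z$ and $|z-y|\le2t$, it follows that $|(x-y)\cdot\nu(y)|\le CtE(t)$. The same bound is clear for $x\in\Lambda\cap B_t(y)$. So the cap on the left of \eqref{eq:point} does not meet $\bar F$. If it is not empty, it meets $\W^+$ by \eqref{eq:flat}, and thus it lies in $\W^+$.

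Now let $y\in F\cap B_{r_2}(x_0)$, let $z$ be a nearest contact point, and $d=|y-z|$. By Proposition \ref{prop:key}, together with $y\in F$ and $|Q(y)-Q(z)|\le E(d)$, the function $u/Q(y)$ is $CE(d)$-flat in $B_d(y)$ in the direction $\nu(z)$. This ball does not meet $\Lambda$, so we can rescale it and apply Lemma \ref{lem:interior} with $\delta(s)=\w_Q(ds)$. Since $\sqrt{t/d}\,E(d)\le E(t)$, we have $e(t/d)\le C\w^*(t)$ for $t\le d$. We obtain \eqref{eq:point} for $t\le d$, with $|\nu(y)-\nu(z)|\le C\w^*(d)$. For $t>d$, \eqref{eq:point} follows from this last bound and from \eqref{eq:point} in $B_{2t}(z)$. The claim is proved.

Let $y,\tilde y\in\bar F$ be close to $x_0$ and $t=|y-\tilde y|$. Comparing \eqref{eq:point} in $B_{2t}(y)$ and in $B_t(\tilde y)$, we get
\[
|\nu(y)-\nu(\tilde y)|\le C\w^*(t),\qquad|(\tilde y-y)\cdot\nu(y)|\le Ct\w^*(t).
\]
Consider a small cylinder of universal size centered at $x_0$, with axis $\nu(x_0)$. By these estimates each segment in it parallel to the axis meets $\bar F$ at most once. By \eqref{eq:point} at $x_0$, the top of the segment is in $\W^+$ and its bottom is not. So in the cylinder $\W^+$ is the region above a Lipschitz graph. The graph is differentiable everywhere, with normal $\nu$. This proves the theorem at contact points.

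In the general case we raise the fixed boundary until it touches $\bar F$. Let $\rho>0$ be small, and let $x_0\in\bar F\cap B_{1/2}$ satisfy $\dist(x_0,Z)\le\rho^2/(1+L)$. Define
\[
g_s(x')=g(x')+s\left(1-|x'-x_0'|^2/\rho^2\right)_+^2,
\]
and let $s\ge0$ be the largest number such that $\W^+\subset\{x_n>g_s(x')\}$. Then $s\le\rho^2$. So $g_s$ satisfies \eqref{eq:data} with $L+1$ and $C\w_Z$ in place of $L$ and $\w_Z$, where $C$ does not depend on $\rho$. The function $u$ is still a viscosity solution in the smaller domain $B_1\cap\{x_n>g_s\}$, with the same $\bar F$. By the maximality of $s$, it now has a contact point within distance $C\rho$ of $x_0$. We apply the case already proved at that point. For a small universal $\rho$ the resulting ball contains $B_\rho(x_0)$, and the theorem holds with $r_0=\rho^2/(1+L)$.
\end{proof}

\section{Examples}\label{sec:ex}

We prescribe the logarithm of the derivative of a conformal map onto $\W^+$. This device is classical in the theory of jets and cavities \cite{BZ}; see \cite{DSV} for conformal methods at contact points.

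\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\lambda>0$ be small and $t_0\in[0,1]$. Let $m$ be either $0$ or $\lambda\w_Z$, and let $q(t)$ be either $0$ or $\lambda\w_Q((t-t_0)_+)$, with $m$ and $q$ not both zero. For $\im\zeta>0$ define the holomorphic function
\[
H(\zeta)=\frac{\sqrt\zeta}\pi\int_0^\infty\left(\frac{m(t)}{t+\zeta}+\frac{q(t)}{t-\zeta}\right)\frac{dt}{\sqrt t}.
\]
The two kernels, including the factor $\sqrt\zeta/\pi$, have integrals $1$ and $i$ respectively. So with $s=|\zeta|$,
\[
H(\zeta)=m(s)+iq(s)+\frac{\sqrt\zeta}\pi\int_0^\infty\left(\frac{m(t)-m(s)}{t+\zeta}+\frac{q(t)-q(s)}{t-\zeta}\right)\frac{dt}{\sqrt t}.
\]
We have $|t\pm\zeta|\ge|t-s|$ and, by concavity,
\[
\frac{m(t)-m(s)}{t-s}\le\frac{m(\max(s,t))}{\max(s,t)},\qquad|q(t)-q(s)|\le\lambda\w_Q(|t-s|).
\]
These bounds show that $|H(\zeta)|\le C\lambda\w^*(|\zeta|)$, and that $H$ is continuous up to the real axis. For $s>0$ its boundary values satisfy
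\begin{align*}
\re H(-s)&=m(s),&\im H(-s)&=\frac{\sqrt s}\pi\int_0^\infty\left(\frac{m(t)-m(s)}{t-s}+\frac{q(t)}{t+s}\right)\frac{dt}{\sqrt t}\ge0,\\
\im H(s)&=q(s),&\theta(s):=\re H(s)&=\frac{\sqrt s}\pi\int_0^\infty\left(\frac{m(t)}{t+s}+\frac{q(t)-q(s)}{t-s}\right)\frac{dt}{\sqrt t}>0.
\end{align*}
All the integrands here are nonnegative, since $m$ and $q$ are nondecreasing.

\emph{The solution.} Let $\Phi(\zeta)=\int_0^\zeta e^{iH}$. For small $\lambda$ we have $|\Phi'-1|\le1/10$ in $\bar B_8^+$, so $\Phi$ is a bi-Lipschitz $C^1$ map there. It sends the diameter to a graph $\{x_2=f(x_1)\}$ whose tangent angle at $\Phi(\xi)$ is $\re H(\xi)$, and its image contains $\{|x_1|\le1,\ f(x_1)\le x_2\le3\}$. Set $u=\im\Phi^{-1}$ above the graph and $u=0$ below it. Then $u$ is harmonic in $\W^+$ and $C^1$ up to the graph, and $|Du|=e^{\im H(\xi)}$ at $\Phi(\xi)$. Define
\[
g=f,\quad Q=1\quad\text{for }x_1\le0,\qquad\qquad g=0,\quad Q=e^{q(\xi)}\quad\text{for }x_1=\re\Phi(\xi)>0 .
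\]
The functions $g'$ and $Q$ have moduli $C\lambda\w_Z$ and $C\lambda\w_Q$, so \eqref{eq:data} holds for small $\lambda$. Since $\theta>0$, we have $f>g$ for $x_1>0$. Thus $F$ is the part of the graph where $x_1>0$, and $|Du|=Q$ on it. The contact set is the part where $x_1\le0$, and $|Du|\ge Q$ on it. So $u$ is a classical, hence a viscosity, solution of \eqref{eq:main}.

\emph{The lower bounds.} At $y=\Phi(s)$, $s>0$, we have $s/2\le|y|\le2s$ and $|\nu(y)-\nu(0)|\ge\theta(s)/2$. If $m=\lambda\w_Z$, its contribution to $\theta(s)$ is at least
\[
\frac{\lambda\sqrt s}{2\pi}\int_s^\infty\frac{\w_Z(t)}{t^{3/2}}\,dt .
\]
Taking $q=0$ we get (b). If $q\neq0$ and $t_0=r$, the contribution of $q$ to $\theta(r)$ is
\[
\frac{\lambda\sqrt r}\pi\int_0^\infty\frac{\w_Q(t)}{t\sqrt{r+t}}\,dt\ge\frac\lambda{\pi\sqrt2}\left(\int_0^r\frac{\w_Q(t)}t\,dt+\sqrt r\int_r^\infty\frac{\w_Q(t)}{t^{3/2}}\,dt\right).
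\]
Adding the two contributions we get (a). Finally, if $m=0$ and $q=\lambda\w_Q$, then $g=0$ and
\[
\frac{\theta(s)}{\sqrt s}\ge\frac\lambda\pi\int_s^\infty\frac{\w_Q(t)-\w_Q(s)}{t^{3/2}}\,dt .
\]
Monotone convergence gives (c).

\emph{Minimality.} We use the vertical translates of $u$ as a field of extremals, in the manner of Weierstrass. Since $\p_2u>0$ above the graph and $u(x_1,3)>2$, we can write $Du=p(x_1,u)$ there. The function $p(x_1,z)$ is continuous on $[-1,1]\times[0,2]$ and smooth for $z>0$. The equation $\Delta u=0$ reads $\p_1p_1+p\cdot\p_zp=0$.

Let $v$ be a competitor for $u$, extended by zero to $B_1$. By truncation we may assume $0\le v\le2$. For $\tau>0$ let $X_\tau(x_1,z)=2\int_\tau^{\max(z,\tau)}p(x_1,s)\,ds$. Then
\[
\dv\big[X_\tau(x_1,v)\big]=\chi_{\{v>\tau\}}\big(2p(x_1,v)\cdot Dv-|p(x_1,v)|^2+|p(x_1,\tau)|^2\big),
\]
and the integral of the left side over $B_1$ depends only on the trace of $v$. Letting $\tau\to0$, we see that
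\[
\mathcal I(v)=\int_{\{v>0\}}2p(x_1,v)\cdot Dv-|p(x_1,v)|^2+|p(x_1,0)|^2
\]
equals $\mathcal I(u)$. From $|Dv|^2\ge2p\cdot Dv-|p|^2$ we obtain
\[
J(v)\ge\mathcal I(u)+\int_{\{v>0\}}\big(Q^2-|p(x_1,0)|^2\big),
\]
with equality for $v=u$. The last integrand vanishes for $x_1>0$. It is nonpositive for $x_1<0$, where $\{v>0\}\subset\W=\{u>0\}$. Hence $J(v)\ge J(u)$.
\end{proof}

\end{document}
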